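\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\Tnn}{\T^{n\times n}}
\newcommand{\G}{\mathcal G}
\newcommand{\Gc}{\mathcal G_c}
\newcommand{\SG}{\mathcal S}
\newcommand{\gen}{\mathcal I}
\newcommand{\Ne}{\mathcal N_\varepsilon}
\newcommand{\eps}{\varepsilon}
\newcommand{\bu}{\mathbf u}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\cyc}{cyc}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\urk}{urk}
\newcommand{\trrk}{\rk_{\mathrm{tr}}}
\newcommand{\rwrk}{\rk_{\mathrm{rw}}}
\newcommand{\clrk}{\rk_{\mathrm{cl}}}
\newcommand{\closproj}[1]{\overline{\pi\langle #1\rangle}}

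\begin{document}

\title[A short proof of the ultimate rank theorem]
{A short proof of the ultimate rank theorem for tropical matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The usual notions of rank disagree for matrices over the max-plus
semiring. Guillon, Izhakian, Mairesse and Merlet proved that they have the
same minimum on the projective closure of the powers of a matrix, and that
this minimum, the ultimate rank, is the sum of the cyclicities of the
critical components. We give a short elementary proof. After a diagonal
conjugation, one node from each cyclic class of the critical graph provides
both a non-singular submatrix of every power and a factorization of a limit
of powers. No spectral theory and no expansion of matrix powers is needed.
The same conjugation leads to a short proof of their two characterizations
of the finitely generated semigroups of maximal ultimate rank.
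\end{abstract}

\maketitle

{\small\tableofcontents}

\section{\textbf{Introduction}}

A tropical matrix has entries in $\R\cup\{-\infty\}$, with the maximum
serving as addition and the sum as multiplication. Its powers record the
heaviest walks of a weighted digraph. Definitions of rank that are
equivalent over a field give different numbers in this setting; see
\cite{AGG,DSS}.

Guillon, Izhakian, Mairesse and Merlet \cite{GIMM} showed that the
disagreement disappears in the limit. On the closure of the projective
semigroup generated by a matrix $A$, all the ranks have the same minimum,
namely
\[
\urk(A)=\sum_{C\in\mathfrak C}\cyc(C),
\]
where $C$ runs over the strongly connected components of the critical graph
of $A$ and $\cyc(C)$ is the cyclicity of $C$ (Theorem~\ref{th:main}). Their
proof starts from the ultimate expansion of Sergeev and Schneider
\cite{SS}, which reduces the problem to idempotent matrices. These are
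handled by the max-plus spectral theorem, and the answer is brought back to
$A$ through the monotonicity of the tropical rank and the structure of the
critical graphs of powers.

In this paper we prove the theorem, for all matrices and all the ranks,
without these tools. We conjugate $A$ so that its critical arcs have weight
$0$ and all other arcs have weight at most $-\eps$, and we pick a set $R$
with one node in each cyclic class of the critical graph. For the lower
bound, critical walks of equal length from different nodes of $R$ never
meet, and this exhibits a non-singular submatrix in every power. For the
upper bound, a walk of length $k$ in the graph of a suitable power of $A$
either has weight at most $-k\eps$ or can be diverted through $R$ at no
cost. The powers of that matrix therefore converge to a product of its
limiting columns and rows indexed by $R$.

We then turn to finitely generated semigroups, and reprove the combinatorial
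and the geometric characterization of maximal ultimate rank
(Theorems~\ref{th:comb} and~\ref{th:geom}). Necessity becomes a single
chain of inequalities. Sufficiency, which in \cite{GIMM} rests on Gaubert's
solution of the tropical Burnside problem \cite{Gau} and on the description
of the tropical rank as a dimension \cite{DSS}, becomes the remark that a
certain set of non-singular matrices is a closed semigroup.

The three theorems belong to \cite{GIMM}, whose results we number as in the
arXiv version; our contribution is the shorter route to them. The
ingredients are classical, and their sources are given next to the
statements. The only tropical result used without proof is the standard
comparison \eqref{eq:ranks} between the ranks.

\section{\textbf{Preliminaries}}\label{se:prel}

Let $\T=\R\cup\{-\infty\}$ and write $\vee$ for the maximum. The product of
matrices over $\T$ is $(AB)_{ij}=\bigvee_k(A_{ik}+B_{kj})$. The matrix
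$\lambda\odot A$ is obtained by adding the scalar $\lambda$ to all entries
of $A$. Maxima, inequalities and limits of matrices are taken entrywise,
and $-\infty$ is allowed as a limit. A matrix is \emph{null} if all its
entries are $-\infty$, and \emph{normalized} if its largest entry is $0$.

We write $\pi(A)$ for the class of $A$ under the identification of $A$ with
$\lambda\odot A$, $\lambda\in\R$. The non-null classes carry the quotient
topology and the null class is an isolated point; this convention is
implicit in \cite{GIMM}. Each non-null class has one normalized
representative, and classes converge exactly when these representatives do.
Hence
\begin{equation}\label{eq:closure}
\overline{\pi(\mathcal X)}=\pi(\overline{\mathcal X})
\quad\text{for every set $\mathcal X$ of normalized matrices.}
\end{equation}

The \emph{graph} $\G(A)$ of $A\in\Tnn$ has nodes $1,\dots,n$ and an arc
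$(i,j)$ of weight $A_{ij}$ for each finite entry. The length of a walk is
its number of arcs, and its weight is the sum of their weights. Thus
$(A^k)_{ij}$ is the largest weight of a walk of length $k$ from $i$ to $j$.
A \emph{circuit} is a closed walk of positive length. It is \emph{simple}
if it repeats no node apart from its endpoint, and every circuit decomposes
into simple ones. We abbreviate strongly connected component to \emph{scc}.
The \emph{cyclicity} $\cyc(C)$ of an scc $C$ is the gcd of the lengths of
its circuits.

For $\bu\in\R^n$, the \emph{conjugate} $A^{\bu}$ is defined by
\[
A^{\bu}_{ij}=A_{ij}+u_j-u_i .
\]
Conjugation by $\bu$ respects products and scalar multiples, and induces a
homeomorphism of the set of classes. It does not change the weight of any
circuit.

\section{\textbf{The ranks of a tropical matrix}}

The \emph{weight} of a permutation $\sigma$ in a square matrix $A$ is
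$\sum_iA_{i\sigma(i)}$, and the \emph{permanent} $\per(A)$ is the largest
such weight. The matrix is \emph{non-singular} if $\per(A)$ is finite and
attained by only one permutation, which is then denoted by $\tau_A$. A
\emph{combination} of vectors $\mathbf x_s$ is a vector
$\bigvee_s\lambda_s\odot\mathbf x_s$ with $\lambda_s\in\T$, and their
\emph{span} is the set of all combinations.

\begin{definition}\label{de:ranks}
Let $A$ be a matrix over $\T$.
\begin{description}
\item[Tropical rank] $\trrk(A)$ is the largest order of a non-singular
submatrix.
\item[Column and row ranks] $\clrk(A)$ is the least number of vectors whose
span equals the span of the columns, and $\rwrk(A)$ is defined likewise for
the rows.
\item[Schein/Barvinok rank] This is the least inner dimension of a
factorization of $A$.
\item[Symmetrized rank] This is the largest order of a square submatrix in
which the even and the odd permutations have different maximal weights.
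\item[Gondran--Minoux ranks] These are the largest sizes of a family of
rows, respectively columns, in which no two disjoint subfamilies have equal
combinations, unless all coefficients are $-\infty$.
\item[Kapranov rank] This is the least rank of a matrix of complex
generalized Puiseux series whose entries have degrees $A_{ij}$, where
$\deg 0=-\infty$.
\end{description}
\end{definition}

A null matrix has all ranks equal to $0$. Each rank $\rk_\star$ of this
list depends only on $\pi(A)$ and satisfies
\begin{equation}\label{eq:ranks}
\trrk(A)\ \le\ \rk_\star(A)\ \le\ \rwrk(A)\vee\clrk(A);
\end{equation}
see \cite[Theorem~8.6]{AGG} and, for the Kapranov rank,
\cite[Theorem~1.4]{DSS}. (Infinite entries are harmless in the latter: a
non-singular submatrix lifts to an invertible one, and a factorization
lifts by $x\mapsto t^x$ without cancellation.) So only the three ranks
named in \eqref{eq:ranks} will enter our proofs. These three do not change
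when a real number is added to a row or a column. In particular, they are
invariant under conjugation.

\section{\textbf{The critical graph}}

\begin{definition}
For $A\in\Tnn$, let $\rho(A)$ be the largest mean weight of a circuit of
$\G(A)$, with $\rho(A)=-\infty$ if there is no circuit. The
\emph{critical graph} $\Gc(A)$ is the union of the circuits of mean weight
$\rho(A)$. These circuits, their nodes and their arcs are called
\emph{critical}.

When $\rho(A)$ is finite, a \emph{strict visualization} of $A$ is a vector
$\bu\in\R^n$ such that $A^{\bu}_{ij}=\rho(A)$ on the critical arcs and
$A^{\bu}_{ij}<\rho(A)$ for all other pairs $(i,j)$.
\end{definition}

The existence of strict visualizations is due to Sergeev, Schneider and
Butkovi\v c \cite[Proposition~3.4]{SSB}. The proof below applies the usual
potential function of optimal path theory to perturbed weights.

\begin{lemma}\label{le:visual}
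If $\rho(A)=0$, there are $\bu\in\R^n$ and $\eps>0$ such that
$A^{\bu}_{ij}=0$ on the critical arcs and $A^{\bu}_{ij}\le-\eps$ for all
other pairs $(i,j)$.
\end{lemma}

\begin{proof}
Form $A'$ by adding $\eps$ to the weight of each non-critical arc. The
finitely many simple circuits that contain such an arc have negative weight
in $A$. So, for small $\eps>0$, no circuit of $\G(A')$ has positive weight.
Let $u_i\in\R$ be the largest weight of a walk of $\G(A')$ starting at $i$,
the empty walk included. Then $A'_{ij}+u_j\le u_i$. Hence all entries of
$A^{\bu}$ are at most $0$, and the non-critical ones are at most $-\eps$.
Along a critical circuit the entries sum to $0$, so each of them is $0$.
\end{proof}

Next we recall the \emph{cyclic classes} of a digraph
\cite[Section~3.4]{BR}.

\begin{lemma}\label{le:classes}
Let $G$ be a finite union of circuits, and let $d$ be the sum of the
cyclicities of its scc. The nodes of $G$ can be partitioned into $d$
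non-empty classes so that:
\begin{enumerate}
\item two walks of equal length start in the same class if and only if they
end in the same class;
\item for some $c\ge1$, there is a walk of length $c$ from $v$ to $w$ if
and only if $v$ and $w$ are in the same class.
\end{enumerate}
\end{lemma}

\begin{proof}
No arc joins two different scc. In an scc of cyclicity $g$, fix a node $o$.
All walks from $o$ to $v$ have the same length modulo $g$, since one return
walk closes them all. Take this residue as the class of $v$. Each arc adds
$1$ to it. So all $g$ classes occur, (1) holds, and the ``only if'' part of
(2) holds whenever $g$ divides $c$.

The lengths of the circuits at $o$ are closed under addition. Their gcd is
$g$, because any circuit of the scc can be spliced into a circuit at $o$.
They therefore include all large multiples of $g$. Hence two nodes of one
class are joined, through $o$, by walks of all large lengths divisible by
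$g$. Take for $c$ a large common multiple of the cyclicities.
\end{proof}

For $\eps>0$, call a square matrix $X$ an \emph{$\eps$-permutation matrix}
if there is a permutation $\tau$ such that $X_{i\tau(i)}=0$ for all $i$ and
all other entries are at most $-\eps$.

\begin{lemma}\label{le:eps}
The $\eps$-permutation matrices of a given order form a closed semigroup
$\Ne$. If $X\in\Ne$ has permutation $\tau$, then $X$ is non-singular,
$\tau_X=\tau$, $\per(X)=\rho(X)=0$, and $\Gc(X)$ is the graph of $\tau$.
\end{lemma}

\begin{proof}
Each of the finitely many $\tau$ defines a closed set. The rest holds
because a sum of entries of such matrices is $0$ if all its terms lie on
the respective permutations, and is at most $-\eps$ otherwise.
\end{proof}

\section{\textbf{The ultimate rank of a single matrix}}

\subsection{Statements}

Let $\closproj{A}$ denote the closure of $\{\pi(A^k):k\ge1\}$.

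\begin{theorem}[{\cite[Theorem~5.2]{GIMM}}]\label{th:main}
Let $A\in\Tnn$, and let $\mathfrak C$ be the set of scc of $\Gc(A)$. Every
rank $\rk_\star$ of Definition~\ref{de:ranks} satisfies
\[
\min_{X\in\closproj{A}}\rk_\star(X)=\sum_{C\in\mathfrak C}\cyc(C).
\]
This number is the \emph{ultimate rank} $\urk(A)$.
\end{theorem}

Apart from \cite{GIMM}, the work closest to our proof is that of Sergeev
\cite{Ser}, who studies the periodic powers of an irreducible matrix
through visualization and cyclic classes. He credits to Schneider the idea
of reading critical walks off the powers of a strictly visualized matrix.
The limit constructed below is the spectral projector of a power of $A$.
Convergence to it is known \cite[Theorem~3.109]{BCOQ}, and is also a
consequence of \cite{SS}; here it comes from two inequalities which give
the required factorization at the same time. The monotonicity of critical
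rows and columns is familiar from Nachtigall's periodicity bound (see
\cite[Section~4]{Ser}). Izhakian and Merlet \cite{IM} also reroute optimal
walks, in order to bound the Schein/Barvinok rank of a large power by the
tropical rank of the matrix.

We record a consequence and an example, and then prove the theorem in
\S\ref{ss:proof}.

\begin{corollary}[{\cite[Corollary~5.3]{GIMM}}]\label{co:max}
We have $\urk(A)\le n$, with equality if and only if $\Gc(A)$ is the graph
of a permutation of $\{1,\dots,n\}$. In that case $A$ is non-singular, the
permutation is $\tau_A$, and $\per(A)=n\rho(A)$.
\end{corollary}

\begin{proof}
The ultimate rank counts the cyclic classes of $\Gc(A)$. It equals $n$
exactly when every node is critical and forms a class by itself. By
Lemma~\ref{le:classes}(1), applied to arcs, $\Gc(A)$ is then the graph of a
permutation, and the converse is clear. In that case Lemma~\ref{le:visual}
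conjugates $(-\rho(A))\odot A$ to an $\eps$-permutation matrix. Conjugation
preserves the weight of every permutation, so Lemma~\ref{le:eps} gives the
last assertion.
\end{proof}

\begin{example}
The closure cannot be omitted. For
\[
A=\begin{bmatrix}-\infty&0&-\infty\\0&-\infty&-\infty\\-1&-\infty&-1
\end{bmatrix}
\qquad\text{we have}\qquad
A^{2k}=\begin{bmatrix}0&-\infty&-\infty\\-\infty&0&-\infty\\-2&-1&-2k
\end{bmatrix}.
\]
Every power of $A$ is non-singular. The critical graph is one circuit of
length $2$, and $\lim_kA^{2k}$ has all its ranks equal to $2$.
\end{example}

\subsection{Proof of Theorem~\ref{th:main}}\label{ss:proof}

Put $d=\sum_{C\in\mathfrak C}\cyc(C)$. If $\G(A)$ has no circuit, then
$d=0$ and $A^n$ is null, so we are done. Assume that it has one. By
\eqref{eq:ranks}, two facts suffice:
\begin{enumerate}
\item[(i)] every element of $\closproj{A}$ has tropical rank at least $d$;
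\item[(ii)] some element of $\closproj{A}$ has row and column ranks at most
$d$.
\end{enumerate}
Neither is affected by adding a constant to $A$ or by conjugating it. By
Lemma~\ref{le:visual}, we may thus assume that the critical arcs have
weight $0$ and all other arcs have weight at most $-\eps$. Then
\begin{equation}\label{eq:gap}
\begin{aligned}
(A^k)_{ij}&=0
 &&\text{if $\Gc(A)$ has a walk of length $k$ from $i$ to $j$,}\\
(A^k)_{ij}&\le-\eps &&\text{otherwise.}
\end{aligned}
\end{equation}
In particular all powers are normalized, and by \eqref{eq:closure} we may
work in the closure $\mathcal K$ of $\{A^k:k\ge1\}$ in $\Tnn$. Apply
Lemma~\ref{le:classes} to $\Gc(A)$, and let $R$ contain one node from each
of the $d$ classes.

\medskip\noindent\emph{Proof of} (i).
Fix $k$. From each $r\in R$, follow a walk of length $k$ in $\Gc(A)$, and
call its end $f(r)$. By Lemma~\ref{le:classes}(1), no such walk from
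another node of $R$ ends at $f(r)$. So $f$ is injective and, by
\eqref{eq:gap}, the rows $R$ and the columns $f(R)$ of $A^k$ form an
$\eps$-permutation matrix of order $d$. Having such a submatrix is a closed
condition, as there are finitely many positions for it. Hence every element
of $\mathcal K$ has one, and it is non-singular by Lemma~\ref{le:eps}.

\medskip\noindent\emph{Proof of} (ii).
Let $B=A^c$, with $c$ as in Lemma~\ref{le:classes}(2). By \eqref{eq:gap},
$B_{vw}=0$ if $v$ and $w$ are critical nodes of the same class, and
$B_{vw}\le-\eps$ otherwise. For $r\in R$ we have $B_{rr}=0$, so
$(B^k)_{ir}$ and $(B^k)_{rj}$ are non-decreasing in $k$. They are at most
$0$, and their limits
\[
U_{ir}=\sup_{k\ge1}\,(B^k)_{ir},\qquad V_{rj}=\sup_{k\ge1}\,(B^k)_{rj}
\]
form an $n\times d$ matrix $U$ and a $d\times n$ matrix $V$. We claim that,
for $k\ge2$,
\begin{equation}\label{eq:squeeze}
\bigvee_{r\in R}\Bigl((B^{\lfloor k/2\rfloor})_{ir}
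 +(B^{\lceil k/2\rceil})_{rj}\Bigr)
\ \le\ (B^k)_{ij}\ \le\ (UV)_{ij}\vee(-k\eps).
\end{equation}
The left inequality follows from the definition of the product. For the
right one, take a walk of length $k$ from $i$ to $j$ in $\G(B)$. If it has
no arc of weight $0$, its weight is at most $-k\eps$. If it has such an arc
$(v,w)$, let $r\in R$ be the node in the class of $v$ and $w$, and replace
this arc by $(v,r)$ and $(r,w)$. The weight is unchanged, and the new walk
goes from $i$ to $j$ through $r$. Its weight is therefore at most
$U_{ir}+V_{rj}$, which proves the claim.

Both ends of \eqref{eq:squeeze} tend to $(UV)_{ij}$. So $B^k$ converges to
$E=UV$, and $E\in\mathcal K$. Since $E=UV$, each column of $E$ is a
combination of the $d$ columns of $U$. Since $B^k\to E$, these are
themselves columns of $E$. Hence $\clrk(E)\le d$. The rows of $V$ give
$\rwrk(E)\le d$ in the same way. \qed

\section{\textbf{The ultimate rank of a finitely generated semigroup}}

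\subsection{Statements}

\begin{definition}
The \emph{ultimate rank} of a semigroup $\SG\subset\Tnn$ is
\[
\urk(\SG)=\min\bigl\{\urk(X):X\in\overline{\pi(\SG)}\bigr\}.
\]
\end{definition}

In \cite{GIMM} the minimum is also written with $\rk_\star(X)$ in place of
$\urk(X)$. The proof below is valid for either reading and any
$\rk_\star$.

A vector $\bu\in\R^n$ is a \emph{finite eigenvector} of $A$ if
$A\bu=\lambda\odot\bu$ for some scalar $\lambda$. If $A$ is non-singular,
its \emph{fundamental cell} consists of the $\bu\in\R^n$ such that
\[
A_{ij}+u_j<A_{i\tau_A(i)}+u_{\tau_A(i)}
\qquad\text{for all $i$ and all $j\ne\tau_A(i)$.}
\]
If $A$ is singular, its fundamental cell is empty.

In both theorems, $\SG$ is generated by a finite non-empty set
$\gen\subset\Tnn$. When $\rho(A)$ is finite for all $A\in\gen$, as it is
under (C1) below, we put $\widetilde A=(-\rho(A))\odot A$ and
$M=\bigvee_{A\in\gen}\widetilde A$.

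\begin{theorem}[Combinatorial criterion, {\cite[Theorem~6.4]{GIMM}}]
\label{th:comb}
The equality $\urk(\SG)=n$ is equivalent to the conjunction of:
\begin{description}
\item[(C1)] each generator has ultimate rank $n$;
\item[(C2)] $\rho(M)=0$;
\item[(C3)] if $(i,j)$ is a critical arc of $M$ and a generator $A$
satisfies $\widetilde A_{ij}=M_{ij}$, then $(i,j)$ is a critical arc of
$A$.
\end{description}
\end{theorem}

\begin{theorem}[Geometric criterion, {\cite[Theorem~6.5]{GIMM}}]
\label{th:geom}
The equality $\urk(\SG)=n$ is equivalent to:
\begin{description}
\item[(G)] some vector is a finite eigenvector of every generator and lies
in the fundamental cell of every generator.
\end{description}
It is also equivalent to the conjunction of:
\begin{description}
\item[(G1)] each generator has ultimate rank $n$;
\item[(G2)] some vector is a strict visualization of every generator.
\end{description}
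\end{theorem}

The existence of a common eigenvector goes back to Merlet \cite{Mer}. From
\cite{GIMM} we keep the order of the implications, the idea of multiplying
generators along a circuit of $M$, and the use of a strict visualization of
$M$. The exchange of tails used below is the device of Lindstr\"om
\cite{Lin} and of Gessel and Viennot \cite{GV}. It also underlies the known
multiplicativity of the permanent on non-singular products
\cite{Izh,Mer}. By examining the case of equality, we obtain (C2) and (C3)
from it together.

\subsection{Proof of Theorems~\ref{th:comb} and~\ref{th:geom}}

We first note that (G), and likewise the pair (G1), (G2), restates the
following condition.
\begin{description}
\item[(N)] There is $\bu\in\R^n$ such that, for each $A\in\gen$, the
entries of $A^{\bu}$ equal some $\lambda_A\in\R$ along a permutation and
are smaller than $\lambda_A$ elsewhere.
\end{description}
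Indeed, $\bu$ lies in the fundamental cell of a non-singular $A$ when each
row $i$ of $A^{\bu}$ has a strict maximum in column $\tau_A(i)$. It is an
eigenvector when the row maxima are all equal. So (G) implies (N). By
Corollary~\ref{co:max}, (G1) and (G2) also imply (N). Conversely, assume
(N). Since $\gen$ is finite, there is one $\eps>0$ such that
\begin{equation}\label{eq:N}
(-\lambda_A)\odot A^{\bu}\in\Ne\qquad\text{for all }A\in\gen.
\end{equation}
By Lemma~\ref{le:eps}, each $A$ is then non-singular,
$\lambda_A=\rho(A)$, and the permutation in (N) is $\tau_A$, whose graph is
$\Gc(A)$. This gives (G), (G1) and (G2).

It remains to prove
\[
\urk(\SG)=n\ \Longrightarrow\ \text{(C1)--(C3)}\ \Longrightarrow\
\text{(N)}\ \Longrightarrow\ \urk(\SG)=n .
\]
Each of these conditions forces $\rho(A)$ to be finite for all $A\in\gen$.
We may therefore replace $A$ by $\widetilde A$ and assume that $\rho(A)=0$.

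\medskip\noindent[$\urk(\SG)=n\Rightarrow$ (C1)--(C3)].
Every $P\in\SG$ has ultimate rank $n$, because
$\closproj{P}\subset\overline{\pi(\SG)}$. This gives (C1), and it makes
Corollary~\ref{co:max} available throughout $\SG$. In particular, every
generator has permanent $0$. Also $\rho(M)\ge0$, as $M$ dominates the
generators.

Take any critical circuit $(i_0,\dots,i_\ell=i_0)$ of $M$, and any
generators $A_1,\dots,A_\ell$ with $(A_t)_{i_{t-1}i_t}=M_{i_{t-1}i_t}$. We
show that $\rho(M)=0$ and that $i_t=\tau_{A_t}(i_{t-1})$ for all $t$. This
proves (C2) and (C3), since any arc and generator as in (C3) can serve as
$(i_0,i_1)$ and $A_1$.

Let $P=A_1\cdots A_\ell$. Call a sequence of nodes $(j_0,\dots,j_\ell)$ a
\emph{path}, and give it the weight $\sum_t(A_t)_{j_{t-1}j_t}$. Then
$P_{ij}$ is the largest weight of a path from $i$ to $j$. For each $i$,
choose a heaviest path $\gamma_i$ from $i$ to $\tau_P(i)$. No two of these
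paths are at the same node at the same time. Otherwise, exchanging their
tails would preserve the total weight and show that a second permutation
attains $\per(P)$. So at step $t$ the $n$ paths follow a permutation
$\sigma_t$, and
\begin{equation}\label{eq:chain}
\begin{split}
0\le n\ell\,\rho(M)\le nP_{i_0i_0}\le n\rho(P)&=\per(P)\\
&=\sum_{t=1}^{\ell}\sum_{j=1}^n(A_t)_{j\sigma_t(j)}
\le\sum_{t=1}^{\ell}\per(A_t)=0 .
\end{split}
\end{equation}
Equality holds everywhere. Hence $\rho(M)=0$, and $\sigma_t=\tau_{A_t}$ for
all $t$, whichever heaviest paths were chosen. Moreover
$P_{i_0i_0}=\rho(P)=0$, so the loop at $i_0$ is critical for $P$ and
$\tau_P(i_0)=i_0$. Our circuit is a path of weight $0$ from $i_0$ to $i_0$,
and may thus be chosen as $\gamma_{i_0}$. It follows that
$i_t=\tau_{A_t}(i_{t-1})$.

\medskip\noindent[(C1)--(C3) $\Rightarrow$ (N)].
By (C2) and Lemma~\ref{le:visual}, $M$ has a strict visualization $\bu$.
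Each generator satisfies $A^{\bu}\le M^{\bu}\le0$, so $A^{\bu}$ vanishes
along the critical circuits of $A$. Conversely, if $A^{\bu}_{ij}=0$, then
$M^{\bu}_{ij}=0$. So $(i,j)$ is critical for $M$ and $A_{ij}=M_{ij}$, and
(C3) shows that $(i,j)$ is critical for $A$. This proves (G2), and (G1) is
(C1).

\medskip\noindent[(N) $\Rightarrow\urk(\SG)=n$].
By \eqref{eq:N}, after a conjugation all generators lie in $\Ne$, which is
a closed semigroup of normalized matrices. By \eqref{eq:closure},
$\overline{\pi(\SG)}\subset\pi(\Ne)$. Every element of $\Ne$ is
non-singular and has the graph of a permutation as its critical graph, and
both properties survive conjugation. So every element of
$\overline{\pi(\SG)}$ has all its ranks equal to $n$, by \eqref{eq:ranks},
and has ultimate rank $n$, by Corollary~\ref{co:max}. \qed

\subsection{An example}

Section~6.4 of the arXiv version of \cite{GIMM} asserts that both criteria
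extend to infinite, projectively bounded generating sets. There $M$ is a
supremum, and $\urk(\SG)=n$ is replaced by the condition that all elements
of $\SG$ have ultimate rank $n$. We do not claim this extension, since it
fails as stated.

\begin{example}
Take as generators the following matrices, whose entries lie in $[-1,0]$:
\[
Z=\begin{bmatrix}0&-1\\0&0\end{bmatrix},\qquad
A_k=\begin{bmatrix}0&-1/k\\-1&0\end{bmatrix}\quad(k\ge1).
\]
The critical graph of each consists of the two loops. The vector $(0,x)$
strictly visualizes $Z$ exactly when $0<x<1$, and $A_k$ exactly when
$-1<x<1/k$. Every finite subfamily thus satisfies (G1) and (G2), so every
product has ultimate rank $2$. But the whole family violates (G2). It also
violates (C3), at the entry $Z_{21}$, since all entries of $M$ are $0$.
\end{example}

\section{\textbf{Summary}}

The table lists what replaces each tool of the original proofs.

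\begin{center}
\small
\begin{tabular}{p{0.25\textwidth}|p{0.37\textwidth}|p{0.27\textwidth}}
Step & In \cite{GIMM} & Here\\ \hline
Limits of powers & ultimate expansion & inequalities \eqref{eq:squeeze}\\
Row and column ranks & spectral theorem & $E=UV$\\
Tropical rank & idempotents, monotonicity, critical graphs of powers
 & an $\eps$-permutation submatrix\\
Necessity of (C2), (C3) & two separate constructions
 & the chain \eqref{eq:chain}\\
Sufficiency of (G) & Burnside theorem, topological dimension
 & $\Ne$ is a closed semigroup
\end{tabular}
\end{center}

The algorithms of \cite{GIMM}, which compute $\urk(A)$ in time $O(n^3)$ and
test $\urk(\SG)=n$ in time $O(|\gen|n^3)$, are read off the statements of
Theorems~\ref{th:main} and~\ref{th:comb}, so they inherit these proofs. Our
argument says nothing about semigroups of smaller ultimate rank. The
computability questions raised by that case are studied in \cite{DGM}.

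\begin{thebibliography}{99}

\bibitem{AGG} M.~Akian, S.~Gaubert and A.~Guterman,
Linear independence over tropical semirings and beyond,
\emph{Contemp. Math.} 495 (2009), 1--38.

\bibitem{BCOQ} F.~Baccelli, G.~Cohen, G.~J.~Olsder and J.-P.~Quadrat,
\emph{Synchronization and Linearity}, Wiley, 1992.

\bibitem{BR} R.~A.~Brualdi and H.~J.~Ryser,
\emph{Combinatorial Matrix Theory}, Cambridge University Press, 1991.

\bibitem{DGM} L.~Daviaud, P.~Guillon and G.~Merlet,
Comparison of max-plus automata and joint spectral radius of tropical
matrices, arXiv:1612.02647.

\bibitem{DSS} M.~Develin, F.~Santos and B.~Sturmfels,
On the rank of a tropical matrix, in \emph{Combinatorial and Computational
Geometry}, MSRI Publ. 52, 2005, 213--242.

\bibitem{Gau} S.~Gaubert,
On the Burnside problem for semigroups of matrices in the $(\max,+)$
algebra, \emph{Semigroup Forum} 52 (1996), 271--292.

\bibitem{GV} I.~Gessel and G.~Viennot,
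Binomial determinants, paths, and hook length formulae,
\emph{Adv. Math.} 58 (1985), 300--321.

\bibitem{GIMM} P.~Guillon, Z.~Izhakian, J.~Mairesse and G.~Merlet,
The ultimate rank of tropical matrices,
\emph{J. Algebra} 437 (2015), 222--248; arXiv:1305.4260.

\bibitem{Izh} Z.~Izhakian,
Tropical arithmetic and tropical matrix algebra, arXiv:math/0505458.

\bibitem{IM} Z.~Izhakian and G.~Merlet,
Semigroup identities of tropical matrices through matrix ranks,
arXiv:1806.11028.

\bibitem{Lin} B.~Lindstr\"om,
On the vector representations of induced matroids,
\emph{Bull. London Math. Soc.} 5 (1973), 85--90.

\bibitem{Mer} G.~Merlet,
Semigroup of matrices acting on the max-plus projective space,
\emph{Linear Algebra Appl.} 432 (2010), 1923--1935.

\bibitem{Ser} S.~Sergeev,
Cyclic classes and attraction cones in max algebra, arXiv:0903.3960.

\bibitem{SS} S.~Sergeev and H.~Schneider,
CSR expansions of matrix powers in max algebra,
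\emph{Trans. Amer. Math. Soc.} 364 (2012), 5969--5994; arXiv:0912.2534.

\bibitem{SSB} S.~Sergeev, H.~Schneider and P.~Butkovi\v c,
On visualization scaling, subeigenvectors and Kleene stars in max algebra,
\emph{Linear Algebra Appl.} 431 (2009), 2395--2406; arXiv:0808.1992.

\end{thebibliography}

\end{document}
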